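# Pseudofinite Groups without the Independence Property: Fitting Height Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a stable pseudofinite group is nilpotent-by-metabelian-by-finite, and we construct an $\omega$-stable pseudofinite group that is not nilpotent-by-abelian-by-finite. More generally, in a class of finite groups without the independence property, the quotient by the Fitting subgroup is metabelian up to bounded index, and the Sylow subgroups are abelian for all large primes. It follows that a torsion-free pseudofinite group without the independence property is soluble of derived length at most 3. This bound is attained.

---

An infinite group is *pseudofinite* if it is elementarily equivalent to an ultraproduct of finite groups. In 2007 Macpherson and Tent [Ma-Te1] proved that a stable pseudofinite group is soluble-by-finite. They also described a metabelian example, going back to Chapuis [Ch], that is not nilpotent-by-finite. In [Ma-Te2] they treated groups without the independence property (NIP groups). A pseudofinite NIP group need not be soluble-by-finite, but in an NIP class of finite groups the soluble radical has bounded index. Khukhro [Kh], and recently Hempel and Karhumäki [He-Ka], proved the solubility of the radical under chain conditions on centralizers. A survey of the subject appears in [Ma].

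These results leave open how complicated the soluble part can be. Soluble linear groups (Mal'cev) and soluble groups of finite Morley rank (Zilber, Nesin) are nilpotent-by-abelian-by-finite, and the problem is whether the same holds for stable pseudofinite groups. Stability alone imposes no such restriction, since the divisible rigid groups of Myasnikov and Romanovskii [My-Ro] are $\omega$-stable and have arbitrary Fitting height. To our knowledge, no absolute bound on the Fitting height of a finite index subgroup was known for stable pseudofinite groups. For NIP classes we know of no earlier bound, even one that depends on the class.

We answer the problem in the negative and determine the correct bound. Every stable pseudofinite group is nilpotent-by-metabelian-by-finite (Theorem 4.2). There is a torsion-free $\omega$-stable pseudofinite group that is not even nilpotent-by-nilpotent-by-finite (Theorem 5.4). The upper bound does not need stability. In an NIP class, every group $G$ has a subgroup $H$ of bounded index with $H''$ contained in the Fitting subgroup $F(G)$, and the Sylow $p$-subgroups are abelian for large $p$ (Theorem 3.4).

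Section 1 treats irreducible soluble linear groups in which non-zero fixed spaces are large, and involves no model theory. In section 2 we show that the linear groups that occur in an NIP class are of this kind. The main point is to apply a uniform chain condition to the *images* of the maps $g-1$, as well as to their kernels. Section 3 passes from irreducible modules to the whole group. In section 4 we bound the nilpotency class, up to finite index, in the stable case. Section 5 constructs the example, from Frobenius groups whose complements embed in division algebras.

We use Hall's theorems, Clifford's theorem and the basic facts on coprime action without further comment (see [Go]). Other results are stated where they are applied. The classification of finite simple groups enters only through the theorems of Macpherson and Tent.

## §1. The Irreducible Case

We begin with the linear groups to which the general problem will be reduced.

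**Definition 1.1.** Let $\Gamma$ be a finite group and $W$ a finite-dimensional $\mathbb F_p\Gamma$-module. We say that $W$ has an *$m$-gap* if every $p'$-subgroup $Q\le\Gamma$ satisfies
$$C_W(Q)=0\qquad\text{or}\qquad \dim C_W(Q)\ge \frac{\dim W}{m}.$$

The subgroups $A$ and $B$ in the next proof come from the classical analysis of primitive soluble linear groups [Su].

**Lemma 1.2.** *There is a function $f_0$ with the following property. Let $\Gamma$ be a finite soluble group whose abelian normal subgroups are cyclic. If $\Gamma$ has a faithful irreducible $\mathbb F_p\Gamma$-module $W$ with an $m$-gap, then $\Gamma$ has a metabelian subgroup of index at most $f_0(m)$.*

*Proof:* Since $O_p(\Gamma)=1$, every nilpotent normal subgroup is a $p'$-group. Let $A$ be a maximal abelian normal subgroup. Let $B$ be maximal among the normal subgroups with $A\le B\le C_\Gamma(A)$ and $B/A$ abelian. Then $B$ has class at most 2, and $Z(B)=A$.

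We have $C_\Gamma(B)=A$. Otherwise, by solubility, there is a normal subgroup $M$ with $A<M\le C_\Gamma(B)$ and $M/A$ abelian. The maximality of $B$ gives $BM=B$, so $M\le Z(B)=A$, a contradiction.

Next we bound $n=|B:A|$. Let $B_r$ and $A_r$ be the Sylow $r$-subgroups. Suppose that $B_r/A_r$ has exponent $r^a$ with $a\ge2$. Then the $r^{a-1}$-th powers of elements of $B_r$ commute with each other, because $2a-2\ge a$. Together with $A$ they generate a larger abelian normal subgroup, which is impossible. So $B_r/A_r$ is elementary abelian. Since $A$ is cyclic, commutation makes it a non-degenerate symplectic space over $\mathbb F_r$, say of dimension $2d$.

Suppose $d\ge1$. The preimage of a maximal isotropic subspace is abelian of rank at least $d$. Hence it contains a subgroup $K_r$ of order $r^{d-1}$ with $K_r\cap A=1$. If $d=1$ and $r$ is odd, we instead take for $K_r$ a subgroup of $B_r$ of order $r$ that is not in $A$. This exists because an $r$-group of odd order with a unique subgroup of order $r$ is cyclic. If $d=0$, put $K_r=1$. In all cases $|B_r:A_r|\le|K_r|^4$ for odd $r$, and $|B_2:A_2|\le4|K_2|^4$. Thus $K=\prod_rK_r$ satisfies
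$$K\cap A=1,\qquad n\le 4|K|^4 .$$

Decompose $W\otimes\overline{\mathbb F}_p$ into eigenspaces $W_\lambda$ for $A$. Each $\lambda$ that occurs is faithful, since its kernel is normal in $\Gamma$ and has a non-zero fixed space. Let $\chi$ be the Brauer character of the $p'$-group $B$ on $W_\lambda$. An element $1\ne k\in K$ is conjugate in $B$ to $ka$ for some $1\ne a\in A$. So $\chi(k)$ equals its own multiple by a root of unity other than 1, and $\chi(k)=0$. Averaging over $K$ and summing over $\lambda$, we get
$$\dim C_W(K)=\frac{\dim W}{|K|}.$$
The gap gives $|K|\le m$, and hence $n\le4m^4$.

It remains to find an abelian subgroup of bounded index in $\operatorname{Aut}(B)$. In $B$ we have $(xy)^k=x^ky^k[y,x]^{k(k-1)/2}$ and $[y,x]^n=1$. So the maps $x\mapsto x^k$, with $k\equiv1\pmod{2n}$ and $k$ prime to $|B|$, form an abelian group $\Pi$ of automorphisms. The image of $\Pi$ in $\operatorname{Aut}(A)$ has index at most $2n$. The kernel of $\operatorname{Aut}(B)\to\operatorname{Aut}(A)$ has order at most $|\operatorname{Aut}(B/A)|\cdot|\operatorname{Hom}(B/A,A)|\le n!\,n$. Therefore $|\operatorname{Aut}(B):\Pi|\le2n^2\,n!$.

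The map $\Gamma\to\operatorname{Aut}(B)$ has kernel $A$, so the preimage of $\Pi$ is the required metabelian subgroup. ∎

**Theorem 1.3.** *There is a function $f$ with the following property. A finite soluble group $\Gamma$ that has a faithful irreducible $\mathbb F_p\Gamma$-module $W$ with an $m$-gap has a metabelian normal subgroup of index at most $f(m)$.*

*Proof:* Call a non-zero subspace $U$ a *fixed block* if $W$ is the direct sum of the distinct $\Gamma$-translates of $U$, and $U=C_W(Q)$ for some $p'$-subgroup $Q$. The space $W$ is a fixed block. Choose a minimal one, $U=C_W(Q)$.

Let $S$ be the stabilizer of $U$, let $C=C_S(U)$, and put $\bar S=S/C$. The gap gives $|\Gamma:S|=\dim W/\dim U\le m$. Since $W$ is irreducible, $U$ is a faithful irreducible $\bar S$-module.

Let $\bar K=K/C$ be a $p'$-subgroup of $\bar S$. As $Q\le C$, there is a Hall $p'$-subgroup $Q_1$ of $K$ that contains $Q$. It maps onto $\bar K$, so
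$$C_U(\bar K)=C_W(Q_1).\tag{1}$$
In particular, the $\bar S$-module $U$ has an $m$-gap.

Let $\bar A$ be an abelian normal subgroup of $\bar S$. It is a $p'$-group. By Clifford's theorem, the kernels of its irreducible constituents on $U$ are conjugate under $\bar S$, so they have the same order. If $\bar K$ is one of these kernels, then $C_U(\bar K)$ is the sum of the constituents whose kernel is exactly $\bar K$. These subspaces form a direct decomposition of $U$, and $\bar S$ permutes them transitively. By (1), $C_U(\bar K)$ is therefore a fixed block. Minimality gives $C_U(\bar K)=U$, that is, $\bar K=1$. So $\bar A$ has a faithful irreducible module, and is cyclic.

By Lemma 1.2 there is a subgroup $D\le S$ of index at most $f_0(m)$ with $D''\le C$. Let $\Gamma_0$ be the normal core of $D$ in $\Gamma$. Its index is at most $(mf_0(m))!$. The normal subgroup $\Gamma_0''$ fixes $U$ pointwise, so it fixes $W$ pointwise and is trivial. ∎

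## §2. Chain Conditions

Theorem 1.3 applies to modules with a gap. We now show that the absence of the independence property produces such a gap. We also show that it restricts the orders of certain commutators.

**Definition 2.1.** A class $\mathcal C$ of finite groups is *NIP* (respectively *stable*) if every ultraproduct of its members has an NIP (respectively stable) theory. A quantity is *bounded* if it has an upper bound that depends only on $\mathcal C$. A family of structures is *uniformly definable* if its members are interpreted in members of $\mathcal C$ by fixed formulas with varying parameters. Quotients are allowed.

A uniformly definable family of groups in an NIP (stable) class is again an NIP (stable) class.

Every pseudofinite NIP (stable) group $G$ is elementarily equivalent to an ultraproduct from such a class. Indeed, enumerate the theory of $G$, and choose a finite group $G_i$ that satisfies its first $i$ sentences. Every ultraproduct of the $G_i$ is finite or elementarily equivalent to $G$.

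**Lemma 2.2** (Baldwin–Saxl [Ba-Sa]). *Fix a uniformly definable family of subgroups in an NIP class. Every intersection of members of the family is the intersection of boundedly many of those members. If the class is stable, chains in the family have bounded length.*

*Proof:* Suppose that none of $H_1,\dots,H_n$ contains the intersection of the others. Choose $h_i\notin H_i$ that lies in all the others. Then $\prod_{i\in I}h_i\in H_j$ if and only if $j\notin I$. If $n$ were unbounded, an ultraproduct would have the independence property. Similarly, unbounded chains would give the order property. ∎

In particular, in an NIP class the centralizers $C_G(X)$ of arbitrary subsets are uniformly definable. For an abelian subgroup $A\le G$ we define its *envelope* to be
$$\widehat A=Z(C_G(A)).$$
It is a uniformly definable abelian subgroup that contains $A$ and is normalized by $N_G(A)$.

**Theorem 2.3.** *For every NIP class $\mathcal C$ there is an integer $m$ with the following property. Let $W$ be an elementary abelian $p$-subgroup of $G\in\mathcal C$, and let $N\le N_G(W)$ be a soluble subgroup that acts irreducibly on $W$. Then $W$ has an $m$-gap as a module for $N/C_N(W)$.*

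*Proof:* Every $p'$-subgroup of $N/C_N(W)$ is the image of a $p'$-subgroup $Q\le N$. Suppose that $d=\dim C_W(Q)$ is positive. By Lemma 2.2 there are boundedly many elements $g_1,\dots,g_k\in Q$ whose common centralizer is $C_G(Q)$. So we may assume that they generate $Q$.

Write $V=\widehat W$ additively, and put
$$K=[V,Q]=(g_1-1)V+\dots+(g_k-1)V.$$
This subgroup and its conjugates are uniformly definable.

Let $V_p$ be the Sylow $p$-subgroup of $V$. The idempotent $\varepsilon=|Q|^{-1}\sum_{g\in Q}g$ acts on $V_p$, and its kernel is $[V_p,Q]=K\cap V_p$. Hence $K\cap W$ is the kernel of $\varepsilon$ on $W$, and has codimension $d$ in $W$.

The subgroup $W\cap\bigcap_{h\in N}K^h$ is a proper $N$-submodule of $W$, so it is zero. By Lemma 2.2, $\bigcap_{h\in N}K^h$ is the intersection of at most $m$ conjugates, where $m$ is bounded. Each of them meets $W$ in codimension $d$. Therefore $\dim W\le md$. ∎

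The next proof interprets a ring of scalars in a bilinear map, a method that is due to Myasnikov [My].

**Theorem 2.4.** *Let $\mathcal C$ be an NIP class, and let $x,y\in G\in\mathcal C$ commute with $z=[x,y]$. Then the primes that divide the order of $z$ are bounded. If $\mathcal C$ is stable, the order of $z$ is bounded.*

*Proof:* Put $C=C_G(z)$. The images of $x$ and $y$ generate an abelian subgroup of $C/Z(C)$. Let $Y/Z(C)$ be its envelope there. Then $Y$ is uniformly definable and has class at most 2. Commutation defines a non-degenerate bi-additive map $\beta$ on $X=Y/Z(Y)$, and $z$ is one of its values. So the order of $z$ divides the exponent $e$ of $X$.

Let $R$ be the set of pairs $(\varphi,\psi)$ of endomorphisms of $X$ with
$$\beta(\varphi u,v)=\beta(u,\psi v)\qquad(u,v\in X).$$
With the product $(\varphi,\psi)(\varphi',\psi')=(\varphi\varphi',\psi'\psi)$, it is a unital ring of characteristic $e$.

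This ring is uniformly definable. By Lemma 2.2 there are boundedly many $x_1,\dots,x_k\in X$ such that each $u\in X$ is determined by the values $\beta(u,x_i)$. The equations
$$\beta(\varphi u,x_i)=\beta(u,\psi x_i),\qquad \beta(x_i,\psi u)=\beta(\varphi x_i,u)$$
then define $\varphi$ and $\psi$ from the tuple $(\varphi x_i,\psi x_i)_{i\le k}$. Fixed formulas express which tuples occur, and define the ring operations on them.

The center $R_0$ of $R$ is thus a uniformly definable finite commutative ring of characteristic $e$. If $p$ divides $e$, then $R_0$ has a residue field of characteristic $p$. Every maximal ideal of a finite commutative ring is the annihilator of an element, so these fields are uniformly definable. Pseudofinite fields have the independence property (Duret [Du]), and hence $p$ is bounded.

If $p^j$ divides $e$, the principal ideals $R_0>pR_0>\dots>p^jR_0$ form a strict chain. In a stable class Lemma 2.2 bounds $j$. ∎

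## §3. The Fitting Subgroup

Theorems 1.3 and 2.3 control the action on an irreducible module that is a *subgroup* of a member of the class. A chief factor need not be uniformly definable, so we cannot apply them to chief factors directly. We get around this by passing to the normalizer of a Hall subgroup.

For a normal $p$-subgroup $P$ of a finite group $G$, define $K(P)$ by
$$K(P)/C_G(P)=O_p\big(G/C_G(P)\big).$$
Then $O_p(G/K(P))=1$, and every $p'$-element of $K(P)$ centralizes $P$. In Propositions 3.1–3.3, $G$ ranges over an NIP class of finite soluble groups, and the bounds do not depend on $p$.

**Proposition 3.1.** *If $A$ is an abelian normal $p$-subgroup of $G$, then $G/K(A)$ has a metabelian subgroup of bounded index.*

*Proof:* We may assume $A\ne1$. Put $K=K(A)$ and $E/K=F(G/K)$. The latter is a $p'$-group. Let $Q$ be a Hall $p'$-subgroup of $E$, and let $N=N_G(Q)$. Then $E=QK$, and the Frattini argument gives $G=NK$.

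Let $S$ be the product of the minimal $N$-invariant subgroups of $A$, and put $N_0=C_N(S)$. We claim that $N_0\le K$.

The subgroup $Q_0=Q\cap N_0$ is normal in $N$, and $A=C_A(Q_0)\times[A,Q_0]$. The second factor is $N$-invariant and meets $S$ trivially, so it is trivial. Thus $Q_0\le K$. Since $[N_0,Q]\le Q_0$, the group $N_0$ centralizes $E/K$. The Fitting subgroup of a finite soluble group contains its centralizer, so $N_0\le E$. Now $Q$ is a normal Hall $p'$-subgroup of $N\cap E$, and so $Q_0$ is a Hall $p'$-subgroup of $N_0$. As $N_0K/K$ is a $p'$-group, we get $N_0K=Q_0K=K$. This proves the claim.

It follows that $G/K$ is a quotient of $N/N_0$. By Lemma 2.2, $C_G(S)=C_G(W_1)\cap\dots\cap C_G(W_k)$ for boundedly many minimal $N$-invariant subgroups $W_i\le A$. So $N/N_0$ embeds in $\prod_{i\le k}N/C_N(W_i)$. By Theorems 2.3 and 1.3, each factor has a metabelian subgroup of bounded index. ∎

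**Proposition 3.2.** *If $P$ is any normal $p$-subgroup of $G$, then $G/K(P)$ has a metabelian subgroup of bounded index.*

*Proof:* By Thompson's critical subgroup theorem ([Go], Theorem 5.3.11), $P$ has a characteristic subgroup $C$ of class at most 2 on which every non-trivial $p'$-automorphism of $P$ acts non-trivially. Put $Z=Z(C)$.

The envelope $\widehat Z$ is normal in $G$. It centralizes $C$, so $C\cap\widehat Z=Z$. The groups $G/\widehat Z$ form an NIP class. Apply Proposition 3.1 to $Z$ in $G$, and to $C\widehat Z/\widehat Z\cong C/Z$ in $G/\widehat Z$. We obtain a normal subgroup $H$ of bounded index in $G$ such that every $p'$-element of $H''$ centralizes both $Z$ and $C/Z$.

Such an element centralizes $C$, by coprime action, and so it centralizes $P$. The image of $H''$ in $G/C_G(P)$ is therefore a normal $p$-subgroup, that is, $H''\le K(P)$. ∎

The number of primes that divide $|G|$ need not be bounded, so one more step is needed. Write $O_p=O_p(G)$ and $K_p=K(O_p)$.

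**Proposition 3.3.** *$F(G)$ is the intersection of boundedly many of the subgroups $K_p$.*

*Proof:* Clearly $F=F(G)$ lies in every $K_p$. If $\bigcap_pK_p$ were larger, it would contain a normal subgroup $M>F$ with $M/F$ an $r$-group, for some prime $r$. A Sylow $r$-subgroup of $M$ would centralize $O_p$ for all $p\ne r$. Then $M$ would be nilpotent, which is impossible. So $F=\bigcap_pK_p$.

Let $\pi$ be a minimal set of primes with $F=\bigcap_{p\in\pi}K_p$, where an empty intersection means $G$. For $p\in\pi$ put $L_p=\bigcap_{q\in\pi\setminus\{p\}}K_q$. Its image in $G/K_p$ is a non-trivial normal subgroup, so it is not a $p$-group. Choose $x_p\in L_p\setminus K_p$ whose order is a power of a prime $r(p)\ne p$. Then $x_p$ does not centralize $O_p$, but it centralizes $O_q$ for every $q\in\pi\setminus\{p,r(p)\}$.

Form a graph on $\pi$ by joining $p$ to $r(p)$ whenever $r(p)\in\pi$. Every subgraph has at most as many edges as vertices, and so has a vertex of degree at most 2. Hence the graph is 3-colorable, and has an independent set $\pi_0$ with $|\pi_0|\ge|\pi|/3$.

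The elements $x_p$ show that none of the centralizers $C_G(O_p)$, $p\in\pi_0$, contains the intersection of the others. So Lemma 2.2 bounds $|\pi_0|$. ∎

**Theorem 3.4.** *For every NIP class $\mathcal C$ of finite groups there is an integer $d$ such that, for every $G\in\mathcal C$:*

1. *$G$ has a normal subgroup $H$ of index at most $d$ with $H''\le F(G)$;*
2. *the Sylow $p$-subgroups of $G$ are abelian for all $p>d$.*

*Proof:* By [Ma-Te2], the soluble radical $R(G)$ has bounded index. By Wilson [Wi], a single formula defines the soluble radical in all finite groups. So the groups $R(G)$ form an NIP class of soluble groups, and $F(R(G))=F(G)$. By Propositions 3.2 and 3.3, $R(G)/F(G)$ embeds in a product of boundedly many groups, each with a metabelian subgroup of bounded index. Passing to a normal core gives (1).

A non-abelian $p$-subgroup $P$ contains elements $x\in Z_2(P)$ and $y$ with $[x,y]\ne1$. Theorem 2.4 then bounds $p$, which gives (2). ∎

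**Corollary 3.5.** *A torsion-free pseudofinite NIP group is soluble of derived length at most 3.*

*Proof:* The group is elementarily equivalent to an ultraproduct of groups $G_i$ from an NIP class. For almost all $i$, no prime $p\le d$ divides $|G_i|$. For these $i$, the subgroup $H$ of Theorem 3.4 is $G_i$ itself, and $F(G_i)$ is abelian. So $G_i'''=1$. ∎

## §4. Stable Groups

Theorem 3.4 says nothing about the nilpotency class of $F(G)$. The example in [Ma-Te2] of a pseudofinite NIP group that is not soluble-by-finite shows that this class cannot be bounded in general, even up to bounded index. Under stability it can.

**Proposition 4.1.** *In a stable class, every nilpotent subgroup of a member has a normal subgroup of bounded index and bounded nilpotency class.*

*Proof:* By Theorem 3.4(2), it is enough to fix a prime $p$ and treat a $p$-subgroup $P\le G$. Let $c$ bound the number of strict inclusions in a chain of centralizers in $G$. Let $e$ be a common multiple of the orders in Theorem 2.4. Choose a maximal abelian normal subgroup $A$ of $P$, so that $C_P(A)=A$.

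We first bound the exponent of $P/A$. If $g\in P\setminus A$, there is $v\in A$ such that $[v,g]$ is non-trivial and commutes with $g$. Then $[v,g^e]=[v,g]^e=1$, so $C_G(g)<C_G(g^e)$. Repeating the argument with $g^e,g^{e^2},\dots$, we see that $g^{e^c}\in A$.

Write $A$ additively, and put $s=c+1$. For some $j\le c$, the subgroups $U=p^{js}A$ and $p^sU$ have the same centralizer in $G$. Let $K=C_P(U)$. It is a normal subgroup of $P$ that contains $A$.

Suppose that $P/K$ has an elementary abelian subgroup $E$ of order $p^s$. Let $\mathcal X$ be the set of subgroups of index $p$ in $E$ that have the form $C_E(u)$ with $u\in U$. If their intersection were trivial, $G$ would have a chain of centralizers with $s$ strict inclusions. So some $1\ne g\in E$ lies in all of them.

For $M\le E$ put $\varepsilon_M=|M|^{-1}\sum_{h\in M}h$. In $\mathbb QE$ we have
$$1=\varepsilon_E+\sum_{|E:M|=p}(\varepsilon_M-\varepsilon_E).$$
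After multiplication by $p^s$, each term lies in $\mathbb ZE$. So every element of $p^sU$ is a sum of elements of $U$, each of which is fixed by a subgroup of index $p$. The stabilizer of such a summand is $E$ or a member of $\mathcal X$, and hence contains $g$. Thus $g$ centralizes $p^sU$, and therefore $U$, a contradiction.

Hence the abelian subgroups of $P/K$ have bounded rank and bounded exponent, and so have bounded order. A maximal abelian normal subgroup of $P/K$ is self-centralizing, so $|P:K|$ is bounded.

It remains to bound the class of $K$. Put $C=C_G(U)$. Then $K\le C$ and $U\le Z(C)$. So the image $\bar K$ of $K$ in the uniformly definable group $C/Z(C)$ has bounded exponent. It suffices to bound the class of $\bar K$.

If that class were unbounded, some ultraproduct of the groups $\bar K$ would be a non-nilpotent $p$-group of finite exponent, contained in a stable pseudofinite group. It would satisfy the minimal condition on centralizers. By [Ma-Te1] it would be soluble-by-finite, hence locally finite and locally nilpotent. A periodic locally nilpotent group with the minimal condition on centralizers is nilpotent-by-finite (Bryant [Br]). An extension of a nilpotent $p$-group of finite exponent by a finite $p$-group is nilpotent (Baumslag [Bau]). This is a contradiction. ∎

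**Theorem 4.2.** *A stable pseudofinite group $G$ has definable normal subgroups $L\le H$ such that $L$ is nilpotent, $H/L$ is metabelian, and $G/H$ is finite. Moreover, $L/Z(L)$ has finite exponent.*

*Proof:* The conclusion is preserved by elementary equivalence. So we may assume that $G$ is an ultraproduct of groups $G_i$ from a stable class.

By Proposition 4.1, $F(G_i)$ has a normal subgroup of bounded index and bounded class. The product $M_i$ of its $G_i$-conjugates is a product of boundedly many of them, because the index is bounded. By Fitting's theorem $M_i$ has bounded class. Let $M$ be the ultraproduct of the $M_i$, and let $H_0$ be the ultraproduct of the subgroups given by Theorem 3.4(1). Both are normal in $G$. The group $M$ is nilpotent, $H_0$ has finite index, and $H_0''M/M$ is finite.

In a stable group, every nilpotent subgroup lies in a definable nilpotent subgroup ([Po], Theorem 3.17). Moreover, every intersection of uniformly definable subgroups is a finite subintersection [Ba-Sa]. Intersecting conjugates, we obtain a definable normal nilpotent subgroup $L\ge M$.

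We use the following observation twice. If $X$ is a subgroup of a stable group and $X'$ is finite, then $Z(X)$ has finite index in $X$. Indeed, each $C_X(x)$ has finite index, and $Z(X)$ is the intersection of finitely many of them.

First let $X$ be the image of $H_0'$ in $G/L$. Let $B/L$ be the envelope of $Z(X)$ in $G/L$. It is definable, normal and abelian. By the observation, the image $Y$ of $H_0$ in $G/B$ has finite derived subgroup. Let $H/B$ be the envelope of $Z(Y)$ in $G/B$. It is definable, normal and abelian, and by the observation it has finite index. Thus $H/L$ is metabelian.

Finally, Theorem 2.4 gives an integer $e$ with $[x^e,y]=[x,y]^e=1$ for all $x\in Z_2(L)$ and $y\in L$. So the center of the nilpotent group $L/Z(L)$ has exponent dividing $e$. The same then holds for all its upper central factors, and $L/Z(L)$ has finite exponent. ∎

## §5. Fitting Height Three

We now show that "metabelian" cannot be replaced by "abelian", or by "nilpotent", in Theorem 4.2. The same example shows that Theorem 3.4(1) and Corollary 3.5 are sharp. Theorem 2.3 rules out modules with small non-zero fixed spaces, so we use modules in which non-trivial elements have no fixed vectors at all.

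**Definition 5.1.** The *weight* of an element $\sum n_gg$ of a group ring $\mathbb Z\Delta$ is $\sum|n_g|$. A $\mathbb Z\Delta$-module $V$ is *$k$-generic* if:

1. every non-zero element of weight at most $k$ acts bijectively on $V$;
2. for all $v_1,\dots,v_k\in V$, some $v\in V$ satisfies no equation $\rho v=\sum\rho_iv_i$ in which $\rho\ne0$ and $\rho,\rho_1,\dots,\rho_k$ have weight at most $k$.

It is *generic* if it is $k$-generic for every $k$.

Being $k$-generic is a first-order property of the two-sorted structure $(\Delta,V)$. For finite $\Delta$ and $V$, counting the equations shows that (2) follows from (1) whenever
$$|V|>(2|\Delta|+1)^{k(k+1)}.\tag{2}$$

The next lemma is a relative form of the arguments of [Ch] and [My-Ro].

**Lemma 5.2.** *Let $M$ be an $\omega$-stable structure in a countable language. Let $\Delta$ be a soluble group that is definable in $M$ without parameters, and let $V$ be a generic $\mathbb Z\Delta$-module. Then the structure $(M,V)$, with addition on $V$ and the action map $\Delta\times V\to V$, is $\omega$-stable.*

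*Proof:* We may assume that $(M,V)$ is $\aleph_1$-saturated. Non-zero elements of $\mathbb Z\Delta$ act bijectively on $V\ne0$, so $\mathbb Z\Delta$ is a domain. If the integral group ring of an amenable group is a domain, then it is an Ore domain (Tamari [Ta]). Hence every subgroup $\Delta_0\le\Delta$ gives a division ring of fractions $D(\Delta_0)\subseteq D=D(\Delta)$, and $V$ is a vector space over $D$. By condition (2) of Definition 5.1 and saturation, no countable set spans $V$.

Consider an isomorphism between countable elementary substructures $M_0$ and $M_0'$ of $M$, together with a bijection between countable $D$-independent subsets $B$ and $B'$ of $V$. These data induce an isomorphism of substructures
$$\big(M_0,\;D(\Delta(M_0))B\big)\longrightarrow\big(M_0',\;D(\Delta(M_0'))B'\big).$$
We check that such isomorphisms form a back-and-forth system.

To add an element of $M$ to the domain, extend the elementary map on $M_0$, using saturation. To add an element $v\in DB$, enlarge $M_0$ until $D(\Delta(M_0))$ contains the coefficients of $v$. This requires only finitely many elements of $\Delta$. To add an element $v\notin DB$, adjoin it to $B$, and adjoin any element outside $DB'$ to $B'$. The other direction is symmetric. So all these isomorphisms are elementary maps of $(M,V)$.

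Every countable set lies in a substructure $X=(M_0,D(\Delta(M_0))B)$ of the above form. By what we have shown, the type over $X$ of a finite tuple from $M$ is determined by its type over $M_0$ in the structure $M$. There are countably many of these types. Each element of $DB$ is definable from $X$ and a finite tuple from $M$, so such elements realize countably many types over $X$. All the elements of $V\setminus DB$ have the same type over $X$. Hence $(M,V)$ is $\omega$-stable. ∎

For each odd prime $r$, use Dirichlet's theorem to choose a prime $q>r^r$ with $q\equiv1+r\pmod{r^2}$. Choose $s$ of order $r$ in $\mathbb F_q^\times$, and put
$$\Gamma_r=\langle a,t\mid a^q=t^{r^2}=1,\ tat^{-1}=a^s\rangle,$$
$$A_r=\langle a\rangle,\qquad T_r=\langle t\rangle,\qquad Z_r=\langle t^r\rangle.$$
The groups $\Gamma_r$ belong to Amitsur's list of finite subgroups of division rings [Am]. We recall the embedding in the next proof.

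**Proposition 5.3.** *There are finite $\mathbb Z\Gamma_r$-modules $V_r$ with the following property. For every $k$ and all large $r$, both the $\mathbb Z[T_r/Z_r]$-module $A_r$ and the $\mathbb Z\Gamma_r$-module $V_r$ are $k$-generic.*

*Proof:* Let $\zeta_n$ denote a primitive $n$-th root of unity. A non-zero integer polynomial $\rho$ of degree less than $r$ and weight less than $r$ satisfies $\rho(\zeta_r)\ne0$, because the cyclotomic polynomial $\Phi_r$ has degree $r-1$ and has $r$ terms.

The norm of $\rho(\zeta_r)$ is a non-zero integer of absolute value less than $r^r<q$. Applying the homomorphism $\mathbb Z[\zeta_r]\to\mathbb F_q$ with $\zeta_r\mapsto s$, we get $\rho(s)\ne0$. So $\rho(t)$ acts bijectively on $A_r$. Since $|A_r|>r^r$, inequality (2) holds for large $r$. This proves the statement about $A_r$.

Let $E=\mathbb Q(\zeta_q,\zeta_r)$. Let $\sigma$ be the automorphism of order $r$ that fixes $\zeta_r$ and sends $\zeta_q$ to $\zeta_q^s$. Form the cyclic algebra
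$$\mathfrak A=\bigoplus_{j=0}^{r-1}Eu^j,\qquad uxu^{-1}=\sigma(x),\qquad u^r=\zeta_r.$$
Its degree $r$ is prime, so it is a division algebra unless $\zeta_r=x\,\sigma(x)\cdots\sigma^{r-1}(x)$ for some $x\in E$.

Suppose that such an $x$ exists. The prime $q$ splits completely in $\mathbb Q(\zeta_r)$, and the primes above it are totally ramified in $E$. So a prime $\mathfrak q$ of $E$ above $q$ is $\sigma$-invariant and has residue field $\mathbb F_q$. The element $x$ is then a $\mathfrak q$-unit, and its residue satisfies $\bar x^{\,r}=\bar\zeta_r$. Thus $\bar x$ has order $r^2$, which does not divide $q-1$. This contradiction shows that $\mathfrak A$ is a division algebra.

Map $\mathbb Z\Gamma_r$ to $\mathfrak A$ by $a\mapsto\zeta_q$ and $t\mapsto u$. Write an element of weight less than $r$ as
$$\rho=\sum_{j<r}\sum_{i<q}\rho_{ij}(t^r)\,a^it^j,\qquad\deg\rho_{ij}<r.$$
Suppose that its image is zero. Then $\sum_i\rho_{ij}(\zeta_r)\zeta_q^i=0$ for each $j$. This sum has fewer than $q$ non-zero terms, and $\Phi_q$ is irreducible over $\mathbb Q(\zeta_r)$. So every $\rho_{ij}(\zeta_r)$ is zero, and by the first paragraph $\rho=0$.

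The image $\Lambda$ of $\mathbb Z\Gamma_r$ in $\mathfrak A$ is a free abelian group of finite rank. Each of the finitely many non-zero elements of $\mathbb Z\Gamma_r$ of weight less than $r$ acts on $\Lambda$ injectively, and hence with non-zero determinant. Choose a prime $\ell>|\Gamma_r|^r$ that divides none of these determinants, and put $V_r=\Lambda/\ell\Lambda$. All those elements act bijectively on $V_r$, and inequality (2) holds for large $r$. ∎

**Theorem 5.4.** *There is a torsion-free $\omega$-stable pseudofinite group of derived length 3 that is not nilpotent-by-nilpotent-by-finite. In particular, it is not nilpotent-by-abelian-by-finite.*

*Proof:* Let $G$ be a non-principal ultraproduct of the Frobenius groups $V_r\rtimes\Gamma_r$. Let $V,\Gamma,A,T,Z$ be the corresponding ultraproducts, so that
$$G=V\rtimes\Gamma,\qquad\Gamma=A\rtimes T.$$
Each of $V,A,T,Z$ is a torsion-free divisible abelian group. Hence $G$ is torsion-free and has no proper subgroup of finite index.

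The structure $(T,Z,T/Z)$ consists of a rational vector space, a subspace and the quotient. It is interpretable in the disjoint union of the vector spaces $Z$ and $T/Z$, so it is $\omega$-stable. By Proposition 5.3, $A$ is a generic module for $T/Z$. Lemma 5.2 therefore gives an $\omega$-stable structure in which the metabelian group $\Gamma$ is definable. By Proposition 5.3 again, $V$ is a generic module for $\Gamma$. A second application of Lemma 5.2 gives an $\omega$-stable structure in which $G$ is definable. So $G$ is $\omega$-stable.

Genericity gives $[A,g]=A$ for $g\in T\setminus Z$, and $[V,g]=V$ for $1\ne g\in A$. It follows that $G'=VA$ and $G''=V$, and that the lower central series of $G$ is constant from $VA$ on. Every normal subgroup with nilpotent quotient therefore contains $VA$. The group $VA$ is not nilpotent, since $[V,A]=V\ne1$. So $G$ is not nilpotent-by-nilpotent, and it is its own only subgroup of finite index. ∎
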